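\documentclass[11pt]{amsart}
\usepackage{amssymb,natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\ii}{\mathrm i}
\newcommand{\ux}{\underline x}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Affine Transition Densities]{Existence and Exact Smoothness of Transition Densities of Affine Jump-Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of smoothness of the transition density of an affine jump-diffusion on $\R^m_+\times\R^n$. Under Kalman's rank condition for the drift matrix and the total diffusion matrix, the density is of class $C^\gamma$ for every $\gamma<\nu-1$ and for no $\gamma>\nu-1$, where $\nu$ is an explicit Feller ratio. The diffusion may be degenerate. The only restriction on the small jumps holds automatically if they have finite variation or if the total diffusion matrix is invertible, and it cannot be dropped. For finite jump activity we find necessary and sufficient conditions on the parameters for a density to exist. Applications concern integrated processes, Heston's model, and polynomial density expansions.
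\end{abstract}
\maketitle

\section{Introduction}

Many standard models for interest rates, default intensities and stochastic volatility are affine processes on $\R^m_+\times\R^n$. Their characteristic function is known up to the solution of generalized Riccati equations \citep{DFS}. Likelihood inference and polynomial density expansions require more: the transition law must have a density, and its behavior at the boundary must be under control. For the square-root diffusion with generator $\alpha xf''+bf'$ and $b>0$, the density behaves like $y^{b/\alpha-1}$ at the origin. Its smoothness on $\R$ is thus governed by the Feller ratio $b/\alpha$.

In several dimensions, \citet[Theorem 4.1]{FMS} state that a $C^p$ density exists for $p<\min_i b_i/\alpha_{i,ii}-1$ if a rank condition holds and the state-dependent jumps have finite variation. \citet{FJKR} admit jumps of infinite variation and prove $C^p$ regularity for $p<\min_i b_i/\alpha_{i,ii}-m$ under a stronger rank condition. Both results require every positive coordinate to have its own Brownian noise. Neither covers a square-root process together with its time integral.

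This paper finds the exact order of smoothness. We (i) replace the earlier rank conditions by the full Kalman condition, which is necessary for diffusions; (ii) remove the loss of $m-1$ derivatives in \citet{FJKR}, with no extra condition on the jumps; (iii) prove a converse for every model, and not only for a scalar example; and (iv) characterize the existence of a density when the jump activity is finite. Two examples show that the critical order itself is not decided by the Feller ratio, and that our hypothesis on the jumps cannot be omitted.

The main step is a bound for the characteristic function in product form. Instead of following the Riccati flow from a large initial value $\ii u$, we treat the modulus of the characteristic function at $u$ as given and bound each coordinate of $u$ in terms of it.

Section~\ref{sec:affine} fixes the setting and states the results. Section~\ref{sec:relation} compares them with earlier work, Section~\ref{sec:appl} contains applications, and Section~\ref{sec:disc} lists what remains open. The theorems are proved in Appendices~\ref{app:prelim}--\ref{app:exist}.

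We use the following notation. The unit vectors of $\R^d$ are $e_1,\dots,e_d$. For an index set $B$ we write $\R^B$ for the span of $\{e_k\mid k\in B\}$ and $v_B=(v_k)_{k\in B}$, and similarly for blocks of matrices. For real $\gamma\ge0$, the class $C^\gamma$ consists of the $\lfloor\gamma\rfloor$ times continuously differentiable functions on all of $\R^d$ whose derivatives of that order are locally H\"older continuous with exponent $\gamma-\lfloor\gamma\rfloor$. Positive constants $c,C$ may change from line to line, and $C_\epsilon$ may also depend on $\epsilon$.

\section{Affine Models}\label{sec:affine}

Let $d=m+n\ge1$, $\D=\R^m_+\times\R^n$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. Put $E_0=\R^J$ and $E_j=\R^{J\cup\{j\}}$ for $j\in I$. With the convention $x_0=1$, let $X$ be a conservative affine process on $\D$ with generator
\begin{align*}
\mathcal Af(x)&=(b+\beta x)^\top\nabla f(x)+\sum_{j=0}^m x_j\tr\big(\alpha_j\nabla^2f(x)\big)\\
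&\quad+\sum_{j=0}^m x_j\int_\D\big(f(x+\xi)-f(x)-\chi_j(\xi)^\top\nabla f(x)\big)\,\mu_j(d\xi).
\end{align*}
Here $b\in\D$, $\beta_{IJ}=0$, and $\beta_{kj}\ge0$ for distinct $j,k\in I$. The matrix $\alpha_j$ is symmetric and positive semidefinite with range in $E_j$. The measure $\mu_j$ on $\D\setminus\{0\}$ integrates $1\wedge\|\xi\|^2$. The truncation function $\chi_j:\D\to E_j$ is measurable and satisfies
\[
\|\chi_j(\xi)\|\le C(1\wedge\|\xi\|),\qquad \int_{\{\|\xi\|\le1\}}\|\xi-\chi_j(\xi)\|\,\mu_j(d\xi)<\infty .
\]
These are the admissible parameters of \citet[Definition 2.6]{DFS}, without killing and with a free choice of truncation. No moments of the large jumps are assumed. Throughout, $t>0$ and $X_0=x\in\D$ are fixed.

\subsection{Affine Transform Formula}

Let $\mathcal U=\{z\in\mathbb C^d\mid \Re z_I\le0,\ \Re z_J=0\}$ and
\[
N_j(z)=\int_\D\big(e^{z^\top\xi}-1-z^\top\chi_j(\xi)\big)\,\mu_j(d\xi),\qquad z\in\mathcal U.
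\]
By \citet[Theorems 2.7 and 2.12]{DFS}, $X$ is a Feller process and a semimartingale with the characteristics read off from $\mathcal A$, and
\[
\E\big[e^{z^\top X_s}\big]=e^{\phi(s,z)+\psi(s,z)^\top x},\qquad s\ge0,\ z\in\mathcal U .
\]
The functions $\phi$ and $\psi$ are jointly continuous, $\psi$ takes values in $\mathcal U$, and
\begin{equation}\label{ric}
\begin{aligned}
\phi'&=b^\top\psi+\psi^\top\alpha_0\psi+N_0(\psi),&\phi(0)&=0,\\
\psi'&=\beta^\top\psi+\sum_{j\in I}\big(\psi^\top\alpha_j\psi+N_j(\psi)\big)e_j,&\psi(0)&=z,
\end{aligned}
\end{equation}
where the prime denotes $\partial_s$. Dividing $\alpha_0,b,\mu_0,x$ by a positive integer divides $\phi+\psi^\top x$ by that integer. Hence the law of $X_s$ is infinitely divisible.

\subsection{Assumptions and Feller Ratios}

Define the total diffusion matrix $\Sigma=\alpha_0+\dots+\alpha_m$ and the subspace
\[
V=\ran\Sigma+\sum_{k\ge0}\beta^k\big(\ran\Sigma\cap\R^J\big).
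\]
It involves $\beta$ only through $\beta_{JJ}$, so it does not depend on the truncation.

\begin{assumption}\label{a1}
The functions $\chi_1,\dots,\chi_m$ take values in $V$.
\end{assumption}

\begin{assumption}\label{a2}
The matrix $[\Sigma,\,\beta\Sigma,\dots,\beta^{d-1}\Sigma]$ has rank $d$.
\end{assumption}

Assumption~\ref{a1} can be met by a choice of truncation if and only if
\[
\int_{\{\|\xi\|\le1\}}\dist(\xi,V)\,\mu_j(d\xi)<\infty,\qquad j\in I .
\]
Indeed, one may then project the small jumps onto $V\cap E_j$. Two such choices change $\beta$ by a matrix with range in $V$, which does not affect Assumption~\ref{a2}. If $\mu_1,\dots,\mu_m$ have finite variation, one can take $\chi_1=\dots=\chi_m=0$. If $V=\R^d$, both assumptions hold whatever the jumps are.

We split the coordinates into
\[
I_+=\{i\in I\mid\alpha_{i,ii}>0\},\qquad I_0=I\setminus I_+,\qquad M=I_0\cup J .
\]
The coordinates in $I_0$ never fall below the solution $\ux\ge0$ of the linear equation
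\[
\ux'=b_{I_0}+\beta_{I_0I_0}\,\ux,\qquad\ux(0)=x_{I_0},
\]
as shown in Appendix~\ref{app:smooth}. They therefore add to the inward drift of the coordinates $i\in I_+$. We set
\[
\hat b_i(s)=b_i+\sum_{k\in I_0}\beta_{ik}\,\ux_k(s),\qquad \nu_i=\frac{\hat b_i(t)}{\alpha_{i,ii}},\qquad \nu=\min_{i\in I_+}\nu_i,
\]
with $\min\emptyset=\infty$. Always $\nu_i\ge b_i/\alpha_{i,ii}$, and equality holds if $I_0=\emptyset$.

\subsection{Existence and Smoothness of Transition Densities}

We begin with the bound for the characteristic function. Its proof is in Appendix~\ref{app:decay}.

\begin{thm}\label{thm:decay}
Let Assumptions~\ref{a1} and \ref{a2} hold, and let $\nu>0$. For every $\eta\in(0,1)$ there are $c,C>0$ such that
\[
\big|\E\big[e^{\ii u^\top X_t}\big]\big|\le C\,e^{-c\|u_M\|^{1/2}}\prod_{i\in I_+}(1+|u_i|)^{-(1-\eta)\nu_i},\qquad u\in\R^d .
\]
\end{thm}

The main result combines this bound with a matching lower bound for the mass near the boundary. It is proved in Appendix~\ref{app:smooth}.

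\begin{thm}\label{thm:smooth}
Let Assumptions~\ref{a1} and \ref{a2} hold.
\begin{enumerate}
\item If $\nu>1$, then $X_t$ has a density $g$ which is of class $C^\gamma$ for all $0\le\gamma<\nu-1$. Moreover, for each multi-index $\kappa$ with $\kappa_i<\nu_i-1$ for all $i\in I_+$, the derivative $\partial^\kappa g$ exists, is continuous, and vanishes at infinity.
\item If $\gamma\ge0$ and $\gamma>\nu-1$, then $X_t$ has no density of class $C^\gamma$. If $\nu<1$, it has no locally bounded density.
\end{enumerate}
\end{thm}

The order of smoothness can depend on the initial state. For instance,
\[
dX_1=b_1\,ds+\sqrt{2X_1}\,dW_1,\quad dX_2=X_1\,ds,\quad dX_3=X_2\,ds+\sqrt{2X_3}\,dW_3
\]
satisfies both assumptions, with $\nu=\min\{b_1,x_2\}$.

One might hope that a $C^p$ density exists if and only if $p<\nu-1$, and that Assumption~\ref{a1} is superfluous. Both hopes are false.

\begin{example}[The Critical Order]\label{ex:critical}
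Let $d=m=1$, $\alpha_1=1$, $\beta=0$, $\mu_1=0$, $\chi_0=\chi_1=0$, $x=0$ and $b=p+1$ with an integer $p\ge0$. Then $p=\nu-1$. If $\mu_0=0$, the density is proportional to $y^pe^{-y/t}1_{\{y>0\}}$ and is not of class $C^p$.

Now let $\mu_0(d\xi)=8(\xi\log\xi)^{-2}d\xi$ on $(0,1/e)$. For $1/|u|\le s\le1/e$ we have $-\Re\psi(s,\ii u)=u^2s/(1+u^2s^2)\ge1/(2s)$, and so
\[
-\Re N_0(\psi)\ge\frac1{4s}\int_0^s\xi\,\mu_0(d\xi)=\frac{2}{s\log(1/s)} .
\]
The characteristic function is therefore $O(|u|^{-p-1}(\log|u|)^{-2})$, and the density is of class $C^p$.
\end{example}

\begin{example}[Failure without Assumption~\ref{a1}]\label{ex:jumps}
Let $d=m=2$, $x=0$, $b=b_1e_1$ and $\vartheta\in(3/2,2)$. Let $X_1$ be a square-root diffusion, and let $X_2$ have drift $X_1$ and $\vartheta$-stable branching, so that for real $z$ the function $f=-\psi$ solves
\[
f_1'=-f_1^2+f_2,\qquad f_2'=-f_2^\vartheta .
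\]
Assumption~\ref{a2} holds for every truncation, and $\nu=b_1$. Take $f(0)=(1,\lambda)$ with $\lambda\ge1$. Then $\int_0^tf_2\,ds\le C\lambda^{2-\vartheta}$. Since $f_2(s)\le Cs^{-1/(\vartheta-1)}$, also $\int_0^tsf_2\,ds\le C$. The function $w(s)=\exp\int_0^sf_1$ satisfies $w(0)=w'(0)=1$ and $w''=f_2w\le f_2(1+sw')$. Gronwall's lemma gives $w(t)\le C\lambda^{2-\vartheta}$, whence
\[
\E\big[e^{-X_{1,t}-\lambda X_{2,t}}\big]=w(t)^{-b_1}\ge c\,\lambda^{-(2-\vartheta)b_1}.
\]
A bounded density would make the left side $O(1/\lambda)$. So however large $\nu$ is, there is no bounded density for $\vartheta$ close to $2$.
\end{example}

For mere existence of a density, no lower bound on the Feller ratios is needed. For distinct $j,k\in I$ write $j\to k$ if $\beta_{kj}>0$. Call $k$ \emph{reachable} from $B\subset I$ if $k\in B$ or if there is a chain $j\to\dots\to k$ with $j\in B$. Let $B_x$ consist of all $j\in I$ with $b_j>0$, together with all $k\in I_0$ that are reachable from $\{j\in I\mid x_j>0\}$. The next theorem is proved in Appendix~\ref{app:exist}.

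\begin{thm}\label{thm:exist}
Let Assumption~\ref{a1} hold.
\begin{enumerate}
\item Under Assumption~\ref{a2}, the law of $X_t$ is absolutely continuous on the set $\{y\in\D\mid y_i>0\text{ for all }i\in I_+\}$.
\item If, in addition, every index in $I$ is reachable from $B_x$, then $X_t$ has a density.
\item Suppose that $\mu_0,\dots,\mu_m$ are finite and $\chi_0=\dots=\chi_m=0$. Then $X_t$ has a density if and only if Assumption~\ref{a2} holds and every index in $I$ is reachable from $B_x$.
\end{enumerate}
\end{thm}

\section{Relation to Existing Results}\label{sec:relation}

The rank condition of \citet{FMS} asks that the ranges of $\sum_{i\in I}\alpha_i$ and of $\beta^k\alpha_0$, $k\ge0$, span $\R^d$. The condition of \citet{FJKR} asks that $I_+=I$ and that the ranges of the matrices $\beta^k\alpha_0$ span $\R^J$. Each implies $V=\R^d$, and hence both of our assumptions. So Theorem~\ref{thm:smooth} contains the $C^p$ statements of both papers; see Table~\ref{tab}.

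\begin{table}[ht]
\begin{tabular}{lccc}
\hline\hline
&FMS13&FJKR23&this paper\\\hline
$C^p$ density for $p$ less than&$\nu-1$ (stated)&$\nu-m$&$\nu-1$\\
Heston's model&Yes&No&Yes\\
$\mu_1,\dots,\mu_m$ of infinite variation&No&Yes&Yes\\
$V\ne\R^d$, or some $\alpha_{i,ii}=0$&No&No&Yes\\
converse for every model&No&No&Yes\\
\hline\hline
\end{tabular}
\medskip
\caption{Comparison with \citet{FMS} and \citet{FJKR}.}\label{tab}
\end{table}

The first entry of the table needs a comment. The argument in Appendix~B of the arXiv version of \citet{FMS} bounds the characteristic function by $C\|u\|^{-b_i/\alpha_{i,ii}}$ on cones. Integrating that bound over $\R^d$ gives only the range $p<\nu-d$. The product form of Theorem~\ref{thm:decay} is what yields the full range.

From \citet{FMS} we take the Fourier approach, the reduction to block diagonal diffusion matrices, the use of differential inequalities for $\Re\psi$, and the Gramian in the real coordinates. Treating the small jumps as an arbitrarily small perturbation of the diffusion coefficient is an idea of \citet{FJKR}. That paper also studies regularity in $(t,x)$, which we do not.

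Several other results are related. \citet{CLP} obtain the threshold $b/\alpha$, and finer interior regularity, for a class of scalar processes by spectral methods. For $n=0$, \citet{FJR} prove existence and Besov regularity of a density in the interior when the noise itself smooths every coordinate; their results include pure jump models. \citet{EM} derive heat kernel bounds for Kimura diffusions, which are elliptic in the interior and have the Feller ratios as boundary weights. For Wishart processes, \citet{May} characterizes the existence of a density by a Kalman condition.

\section{Applications}\label{sec:appl}

\subsection{Integrated Processes}

\citet[Theorem 4.3]{FMS} give a $C^p$ density for the time integral of a scalar affine process when $p<b/(2\alpha)-1$. No such restriction is needed.

\begin{cor}
Let $X$ be a conservative affine process on $\R_+$ with $\alpha>0$, $b>0$ and arbitrary jumps. Then $Y_t=\int_0^tX_s\,ds$ has a $C^\infty$ density. The pair $(X_t,Y_t)$ has a density, which is of class $C^\gamma$ for $0\le\gamma<b/\alpha-1$ and for no $\gamma>b/\alpha-1$.
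\end{cor}

\begin{proof}
The pair is affine on $\R^2_+$ with $V=\R e_1$, $\beta_{21}=1$, $\beta_{12}=0$ and $\nu=b/\alpha$. Its jumps lie in $V$, so both assumptions hold. Apply Theorem~\ref{thm:decay} with $u_1=0$, and Theorems~\ref{thm:smooth} and \ref{thm:exist}.
\end{proof}

Without jumps, and for $\beta=x=0$, one has the classical formula $\E[e^{\ii vY_t}]=\cosh(t\sqrt{-\ii\alpha v})^{-b/\alpha}$. Hence the exponent $1/2$ in Theorem~\ref{thm:decay} is optimal.

\subsection{Heston's Model}

Let the variance have drift $\kappa(\theta-X_1)$ and volatility $\sigma\sqrt{X_1}$, with $\kappa,\theta,\sigma>0$. Let the log price have drift $r-X_1/2$, volatility $\sqrt{X_1}$, and correlation $\rho$ with the variance. Then $\nu=2\kappa\theta/\sigma^2$. If $|\rho|<1$, then $\Sigma$ is invertible, and arbitrary admissible jumps may be added. If $|\rho|=1$, the range of $\Sigma$ is spanned by $(\sigma,\rho)^\top$, which $\beta$ maps to $-(\kappa\sigma,\sigma/2)^\top$. So the diffusion has a joint density except when $\rho=1$ and $\sigma=2\kappa$, whether or not the Feller condition holds.

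\subsection{Polynomial Density Expansions}

The expansion of $g/w$ in the orthonormal polynomials of an auxiliary density $w$ requires $\int g^2/w<\infty$ \citep[Section 2]{FMS}. For weights of Gamma type we obtain the exact range of shape parameters, up to its endpoint.

\begin{cor}
Let Assumptions~\ref{a1} and \ref{a2} hold, and let $\nu>1/2$. Let $D_i\ge0$ for $i\in I$, and let $q\in\R^d$ satisfy $\E[e^{q^\top X_t}]<\infty$. Then $X_t$ has a density $g$, and
\[
\int_\D g(y)^2\,e^{2q^\top y}\prod_{i\in I}y_i^{-D_i}\,dy
\]
is finite if $D_i<2\nu_i-1$ for all $i\in I_+$. It is infinite if $D_i>2\nu_i-1$ for some $i\in I_+$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:decay} the characteristic function $\hat g$ is square integrable, so $g$ exists. Let $A$ and $\Pi$ be the Gaussian covariance and the L\'evy measure of $g$. The probability density $g_q$ proportional to $e^{q^\top y}g(y)$ satisfies
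\[
-\log|\hat g_q(u)|=\tfrac12u^\top Au+\int(1-\cos u^\top\xi)\,e^{q^\top\xi}\,\Pi(d\xi),
\]
see \citet[Theorem 25.17]{Sato}. Near the origin $e^{q^\top\xi}\ge1-\eta$, and away from the origin $\Pi$ is finite. Hence $|\hat g_q|\le C_\eta|\hat g|^{1-\eta}$ for every $\eta\in(0,1)$.

Put $s_i=D_i/2$; the following products run over the $i\in I$ with $s_i>0$. If $D_i<2\nu_i-1$ on $I_+$, then Theorem~\ref{thm:decay} shows that $\hat g_q(u)\prod(1-\ii u_i)^{s_i}$ is the Fourier transform of some $\varphi\in L^2$. This function is supported in $\D$, because it arises from $g_q$ by convolution with Gamma densities and application of powers of $1+\partial_i$. In turn, $g_q$ is the convolution of $\varphi$ with the kernels $y_i^{s_i-1}e^{-y_i}/\Gamma(s_i)$. Therefore
\[
g_q(y)\prod y_i^{-s_i}\le C\int|\varphi(r\cdot y)|\prod(1-r_i)^{s_i-1}dr_i,
\]
where $r_i\in(0,1)$ and $r\cdot y$ is $y$ with $y_i$ replaced by $r_iy_i$. By Minkowski's inequality the right side is in $L^2$.

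Conversely, if the integral is finite, the Cauchy--Schwarz inequality gives $\E[e^{-\lambda X_{i,t}};\|X_t\|\le R]=O(\lambda^{-(D_i+1)/2})$ for every $R$. Lemma~\ref{lem:lower} then forces $D_i+1\le2\nu_i$.
\end{proof}

For a scalar process and $w(y)\propto y^De^{-y}$ with $D\ge0$, it thus suffices that $D<2b/\alpha-1$ and $\E[e^{X_t/2}]<\infty$. The conditions in \citet[Example 7.1]{FMS} are $\lceil D/2\rceil<b/\alpha-1$ and $\E[e^{X_t}]<\infty$.

\section{Discussion}\label{sec:disc}

Under Assumptions~\ref{a1} and \ref{a2}, the smoothness of the transition density is now known at every order except $\nu-1$. By Example~\ref{ex:critical}, a criterion at that order would have to involve the jump measures, and we do not provide one. We also do not treat smoothing that comes from the jumps alone. Example~\ref{ex:jumps} shows that $\nu$ is no longer the right index once Assumption~\ref{a1} fails, and it is open what replaces it.

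\appendix

\section{Estimates for the Riccati Equations}\label{app:prelim}

Assumption~\ref{a1} is in force in all appendices. We write $\sigma_j=\alpha_{j,jj}$ for $j\in I$.

We first make the matrices $\alpha_j$ block diagonal. Let
\[
Ty=\Big(y_I,\ y_J-\sum_{i\in I_+}y_i\,\alpha_{i,Ji}/\sigma_i\Big).
\]
Then $TX$ is affine on $\D$, with parameters $T\alpha_jT^\top$, $Tb$, $T\beta T^{-1}$, $\mu_j\circ T^{-1}$ and $T\chi_j\circ T^{-1}$. The space $V$ turns into $TV$, while $X_I$, $b_I$, $\beta_{II}$ and $\sigma_j$ are unchanged. So both assumptions, the ratios $\nu_i$ and the set $B_x$ are unaffected. The new Fourier variable $\tilde u=(T^{-1})^\top u$ satisfies $\tilde u_M=u_M$ and $1+|u_i|\le C(1+|\tilde u_i|)(1+\|u_M\|)$. Hence Theorem~\ref{thm:decay} passes from $TX$ to $X$, with a smaller $c$. Theorem~\ref{thm:exist} and Lemma~\ref{lem:lower} clearly pass as well. In proving these three statements we may thus assume
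\[
z^\top\alpha_jz=\sigma_jz_j^2+z_J^\top\alpha_{j,JJ}\,z_J,\qquad j\in I .
\]
Then $V=\R^{I_+}\oplus W$, where $W$ is the smallest $\beta$-invariant subspace of $\R^J$ that contains the range of $\Sigma_{JJ}$.

Let $P$ be the orthogonal projection onto $W$. Let $P_j$ be the orthogonal projection onto $V\cap E_j$ for $j\in I$, and onto $E_0$ for $j=0$. Thus $P_jz=z_je_j+Pz$ for $j\in I_+$, and $P_j=P$ for $j\in I_0$. In all cases $P_j\D\subset\D$ and $P_j\chi_j=\chi_j$.

\begin{lem}\label{lem:jumps}
Let $z\in\mathcal U$ and $f=-\Re z$.
\begin{enumerate}
\item $|N_j(z)|\le\epsilon(\|z\|+\|P_jz\|^2)+C_\epsilon$ for all $j$ and all $\epsilon>0$.
\item $\Re N_j(z)\le0$ for $j\in I_0\cup\{0\}$, and $\Re N_j(z)\le C(1+f_j)^2$ for $j\in I_+$.
\item $-N_j(-f)\le C(1+\|f\|)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the integrand of $N_j$ as
\[
\big(e^{z^\top\xi}-e^{z^\top P_j\xi}\big)+\big(e^{z^\top P_j\xi}-1-z^\top P_j\xi\big)+z^\top P_j\big(\xi-\chi_j(\xi)\big).
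\]
Both exponents have nonpositive real part, and $\|\xi-P_j\xi\|\le\|\xi-\chi_j(\xi)\|$. So the modulus is at most $2\|z\|\|\xi-\chi_j(\xi)\|+\|P_jz\|^2\|\xi\|^2$. We use this bound on a sufficiently small ball. Outside that ball $\mu_j$ is finite, and the modulus is at most $2+C\|P_jz\|$.

(2) The real part of the integrand is at most $e^{-f^\top\xi}-1+f^\top\chi_j(\xi)$. For $j\in I_0\cup\{0\}$ the last term vanishes. For $j\in I_+$ we obtain $\Re N_j(z)\le N_j(-f_je_j)$, and (1) applies.

(3) The function $1-e^{-f^\top\xi}-f^\top\chi_j(\xi)$ is at most $f^\top(\xi-\chi_j(\xi))$, and also at most $1+C\|f\|$. Use the first bound for $\|\xi\|\le1$ and the second for $\|\xi\|>1$.
\end{proof}

From now on we write $\psi(s,z)=-f(s)+\ii h(s)$, so that $f_I\ge0$ and $f_J=0$. For $j\in I$, the real part of \eqref{ric} and Lemma~\ref{lem:jumps}(2) give
\begin{align}
f_j'&=-\sigma_jf_j^2+h^\top\alpha_jh+\sum_{k\in I}\beta_{kj}f_k-\Re N_j(\psi)\label{feq}\\
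&\ge h^\top\alpha_jh+\sum_{k\in I\setminus\{j\}}\beta_{kj}f_k-C(1+f_j+\sigma_jf_j^2).\label{fineq}
\end{align}

\begin{lem}\label{lem:id}
Let $\Lambda(z)=-\log|\E[e^{z^\top X_t}]|$ and $\ux_0\equiv1$. Then
\begin{align*}
\Lambda(z)&=\sum_{k\in I_0}\ux_k(t)f_k(0)+\sum_{i\in I_+}\Big(x_if_i(t)+\int_0^t\hat b_i(t-s)f_i(s)\,ds\Big)\\
&\quad+\sum_{k\in I_0\cup\{0\}}\int_0^t\ux_k(t-s)\big(h^\top\alpha_kh-\Re N_k(\psi)\big)\,ds,
\end{align*}
and every term on the right is nonnegative.
\end{lem}

\begin{proof}
Differentiate $-\Re\phi(s)+\sum_{k\in I_0}\ux_k(t-s)f_k(s)$, using \eqref{ric} and \eqref{feq}. The terms linear in $f_{I_0}$ cancel by the equation for $\ux$. Now integrate over $[0,t]$. The signs follow from Lemma~\ref{lem:jumps}(2).
\end{proof}

We shall also use an elementary comparison. If $w\ge0$ is absolutely continuous and $w'\le-cw^2+A$ almost everywhere, with constants $c>0$ and $A\ge0$, then
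\begin{equation}\label{comp}
w(s)\le\big(cs+1/w(0)\big)^{-1}+\sqrt{A/c}.
\end{equation}
Indeed, the right side is a supersolution.

\section{Proof of Theorem~\ref{thm:decay}}\label{app:decay}

It suffices to treat $\eta<1/3$ and to obtain the exponents $(1-3\eta)\nu_i$. Choose $\tau\in(0,t/2]$ such that $\hat b_i(t-s)\ge(1-\eta)\hat b_i(t)>0$ for $s\le2\tau$ and $i\in I_+$. Let $z=\ii u$, so that $f(0)=0$, and put
\[
L=1+\Lambda(\ii u),\qquad U=1+\|u_M\|+\|Pu\|^2 .
\]
Constants may depend on $\eta$ and $\tau$, but not on $u$. By Lemma~\ref{lem:id},
\begin{equation}\label{budget}
(1-\eta)\sum_{i\in I_+}\hat b_i(t)\int_0^{2\tau}f_i\,ds+\int_0^{2\tau}h^\top\alpha_0h\,ds\le L .
\end{equation}
This controls the real part of $\psi_{I_+}$. We first show that the imaginary part is controlled too.

\begin{lem}\label{lem:L1}
We have $\int_0^\tau\|\psi_{I_+}\|\,ds\le CL$.
\end{lem}

\begin{proof}
Let $i\in I_+$. By \eqref{budget} there is $s_1\in[\tau,2\tau]$ with $f_i(s_1)\le CL$. By \eqref{fineq},
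\[
\big(\log(1+f_i)\big)'\ge\frac{\sigma_ih_i^2}{1+f_i}-C(1+f_i).
\]
Integration over $[0,s_1]$ gives $\int_0^\tau h_i^2/(1+f_i)\,ds\le CL$. It remains to note that $2|h_i|\le h_i^2/(1+f_i)+1+f_i$.
\end{proof}

We have $\psi_J(s)=\ii e^{s\beta_{JJ}^\top}u_J$, and $W$ is $\beta$-invariant. Hence $\|P\psi(s)\|\le C\|Pu\|$ on $[0,t]$. Since the range of $\alpha_{j,JJ}$ lies in $W$, also $|\psi_J^\top\alpha_{j,JJ}\psi_J|\le C\|Pu\|^2$. So \eqref{ric} and Lemma~\ref{lem:jumps}(1) yield
\[
\|\psi_M'\|\le C\big(1+\|Pu\|^2+\|\psi_M\|+\|\psi_{I_+}\|\big).
\]
By Lemma~\ref{lem:L1} and Gronwall's lemma, applied in either direction of time,
\begin{equation}\label{gron}
\|\psi_M(s_1)\|\le C\big(\|\psi_M(s_2)\|+\|Pu\|^2+L\big),\qquad s_1,s_2\in[0,\tau].
\end{equation}
In particular $\|\psi_M\|\le C(U+L)$ on $[0,\tau]$. On this interval we therefore have, for $i\in I_+$ and every $\epsilon>0$,
\begin{equation}\label{rem}
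\psi_i'=\sigma_i\psi_i^2+r_i,\qquad|r_i|\le\epsilon|\psi_i|^2+C_\epsilon\big(U+L+\|\psi_{I_+}\|\big).
\end{equation}
The function $|\psi_i|$ is Lipschitz continuous, and $\Re(\bar\psi_i\psi_i^2)=-f_i|\psi_i|^2$. Thus, almost everywhere,
\begin{equation}\label{mod}
\big|\,|\psi_i|'+\sigma_if_i|\psi_i|\,\big|\le|r_i| .
\end{equation}

The next lemma is the only place in this proof where Assumption~\ref{a2} is used.

\begin{lem}\label{lem:key}
We have $U\le CL^2$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of vectors $u$ along which $L=o(\sqrt U)$, and in particular $U\to\infty$. All asymptotic notation refers to this sequence. Let $\Omega=[\tau/2,\tau]$.

\emph{Step 1: the coordinates in $I_+$.} The function $S=\sum_{i\in I_+}(|\psi_i|-f_i/2)$ is comparable to $\|\psi_{I_+}\|$. By \eqref{rem}, \eqref{mod} and $|\psi_i|\ge f_i$,
\[
\big(|\psi_i|-\tfrac12f_i\big)'\le-\sigma_if_i^2+\tfrac12\sigma_i(f_i^2-h_i^2)+\tfrac32|r_i|=-\tfrac12\sigma_i|\psi_i|^2+\tfrac32|r_i| .
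\]
Taking $\epsilon$ small in \eqref{rem}, we get $S'\le-cS^2+CU$ on $[0,\tau]$. By \eqref{comp} and Lemma~\ref{lem:L1},
\begin{equation}\label{step1}
\sup_\Omega\|\psi_{I_+}\|\le C\sqrt U,\qquad\int_\Omega\|\psi_{I_+}\|^2ds\le CL\sqrt U=o(U).
\end{equation}
In particular $\|\psi\|\le CU$ on $\Omega$.

\emph{Step 2: the directions in $W$.} Call a nonnegative function of $(s,u)$ \emph{negligible} if its integral over each compact subinterval of $(\tau/2,\tau)$ is $o(U)$. Suppose that $f_j+\sigma_jf_j^2$ is negligible for some $j\in I$. Multiply \eqref{fineq} by a nonnegative smooth function with compact support in $(\tau/2,\tau)$, and integrate by parts. It follows that $h^\top\alpha_jh$ is negligible, and so is $f_k$ whenever $j\to k$.

The supposition holds for $j\in I_+$, by \eqref{step1}. Moreover, every index in $I_0$ is reachable from $I_+$. For if the set $B$ of unreachable indices were nonempty, then $\{v\mid v_B=0\}$ would be a proper $\beta$-invariant subspace containing $\ran\Sigma$, contrary to Assumption~\ref{a2}. Since $\sigma_k=0$ on $I_0$, induction along chains shows that $h^\top\alpha_jh$ is negligible for all $j\in I$. By \eqref{budget} the same is true for $j=0$.

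Hence $h_J^\top\Sigma_{JJ}h_J$ is negligible, where $h_J(s)=e^{s\beta_{JJ}^\top}u_J$. Its integral over a nondegenerate interval is a positive semidefinite quadratic form in $u_J$. By analyticity in $s$, the kernel of this form is the orthogonal complement of $W$. We conclude that
\begin{equation}\label{step2}
\|Pu\|^2=o(U).
\end{equation}

\emph{Step 3: the remaining directions.} By \eqref{ric} and Lemma~\ref{lem:jumps}(1), for each $\epsilon\in(0,1)$,
\[
\int_\Omega\|\psi'-\beta^\top\psi\|\,ds\le C\int_\Omega\|\psi_{I_+}\|^2ds+C\|Pu\|^2+C\epsilon U+C_\epsilon .
\]
By \eqref{step1} and \eqref{step2}, the left side is thus $o(U)$. Consequently
\[
\psi(s)=e^{(s-\tau/2)\beta^\top}\psi(\tau/2)+o(U)\quad\text{uniformly on }\Omega .
\]
On the other hand, $\|\Sigma\psi\|\le C(\|\psi_{I_+}\|+\|P\psi\|)\le C\sqrt U$ on $\Omega$. By Assumption~\ref{a2}, the map $v\mapsto\sup_{0\le s\le\tau/2}\|\Sigma e^{s\beta^\top}v\|$ is a norm on $\mathbb C^d$. Therefore $\psi(\tau/2)=o(U)$. Now \eqref{gron} with $s_1=0$ and $s_2=\tau/2$ gives $\|u_M\|=o(U)$. Together with \eqref{step2}, this contradicts the definition of $U$.
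\end{proof}

We can now bound the coordinates $u_i$, $i\in I_+$, one at a time. Let $A(s)=\int_0^s(\sigma_if_i+\epsilon|\psi_i|)$. By \eqref{rem}, \eqref{mod} and Lemma~\ref{lem:key},
\[
\big(e^{A}|\psi_i|\big)'\ge-C_\epsilon\,e^{A}\big(L^2+\|\psi_{I_+}\|\big)\quad\text{a.e.\ on }[0,\tau].
\]
By Lemma~\ref{lem:L1} there is $s\le\tau$ with $|\psi_i(s)|\le CL$. Integration over $[0,s]$ gives $|u_i|\le C_\epsilon L^2e^{A(\tau)}$. Using Lemma~\ref{lem:L1} once more,
\[
\log(1+|u_i|)\le\sigma_i\int_0^\tau f_i\,ds+C\epsilon L+2\log L+C_\epsilon ,
\]
where $C$ does not depend on $\epsilon$. Multiply by $\nu_i=\hat b_i(t)/\sigma_i$, sum over $i$, and use \eqref{budget}. For $\epsilon$ small enough we find
\[
(1-2\eta)\sum_{i\in I_+}\nu_i\log(1+|u_i|)\le L+C .
\]
Lemma~\ref{lem:key} also gives $c\|u_M\|^{1/2}\le L$. Adding these two inequalities with weights $1-\eta$ and $\eta$ proves the theorem.\qed

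\section{Proof of Theorem~\ref{thm:smooth}}\label{app:smooth}

Part (1) follows by Fourier inversion. Indeed, for $\eta$ small the bound of Theorem~\ref{thm:decay} remains integrable after multiplication by $|u^\kappa|$ or by $\prod_{k=1}^d(1+|u_k|)^\gamma$. Part (2) rests on the following lower bound.

\begin{lem}\label{lem:lower}
For every $i\in I_+$ and $\rho>\nu_i$ there is $R>0$ such that
\[
\E\big[e^{-\lambda X_{i,t}};\,\|X_t\|\le R\big]\ge\lambda^{-\rho}\quad\text{for all large }\lambda .
\]
\end{lem}

Suppose that $g$ is a density of class $C^\gamma$, or a locally bounded density, in which case we put $\gamma=0$. Since $g$ vanishes for $y_i<0$, Taylor's formula gives $g(y)\le Cy_i^\gamma$ on bounded subsets of $\D$. The expectation in the lemma is then $O(\lambda^{-\gamma-1})$. So $\gamma+1\le\nu_i$ for every $i\in I_+$, which proves part (2).

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
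For real $z\in\mathcal U$ we have $h=0$. By \eqref{feq} and Lemma~\ref{lem:jumps},
\begin{gather}
f_j'\le-\sigma_jf_j^2+C(1+\|f\|),\qquad j\in I,\label{up}\\
0\le-N_k(-f)\le\epsilon\|f\|+C_\epsilon,\qquad k\in I_0\cup\{0\}.\label{upN}
\end{gather}
Fix $\eta\in(0,1)$.

\emph{Step 1: a favorable set.} For $k\in I_0$, Lemma~\ref{lem:id} with $z=-\lambda e_k$ gives $\E[e^{-\lambda X_{k,t}}]\le e^{-\lambda\ux_k(t)}$ for all $\lambda>0$. Hence $X_{k,t}\ge\ux_k(t)$ almost surely, and
\[
Y=\sum_{j\in I_+}X_{j,t}+\sum_{k\in I_0}\big(X_{k,t}-\ux_k(t)\big)
\]
is a sum of nonnegative terms.

Next take $z=-\lambda\sum_{j\in I}e_j$ with $\lambda\ge1$. By \eqref{up} and Gronwall's lemma, $\|f\|\le C\lambda$ on $[0,t]$. Then \eqref{comp} gives $f_j(s)\le C/s+C\sqrt\lambda$ for $j\in I_+$. By these two bounds and \eqref{upN}, every term in Lemma~\ref{lem:id} after the first sum is $o(\lambda)$. Thus $\E[e^{-\lambda Y}]=e^{-o(\lambda)}$, and so $\Prob[Y<\eta]>0$. It follows that there is a bounded, relatively open set $G\subset\D$ with $\Prob[X_t\in G]>0$ and
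\[
y_j<\eta\quad(j\in I_+),\qquad y_k<\ux_k(t)+\eta\quad(k\in I_0)\qquad\text{for all }y\in G .
\]

\emph{Step 2: the Laplace transform over a short time.} Let $z=-\lambda e_i$, $\ell=\log\lambda$ and $\delta=1/\ell$, where $\lambda\to\infty$. Put $F=\int_0^\delta(1+\sum_jf_j)\,ds$. For $j\ne i$, \eqref{up} gives $f_j\le CF$ on $[0,\delta]$. Hence, for $0<\epsilon<\sigma_i$, we have $f_i'\le-(\sigma_i-\epsilon)f_i^2+C_\epsilon(1+F)$ on this interval. By \eqref{comp},
\[
f_i(s)\le\big((\sigma_i-\epsilon)s+1/\lambda\big)^{-1}+C_\epsilon\sqrt{1+F}.
\]
Integration yields $F\le\ell/(\sigma_i-\epsilon)+C_\epsilon\delta(1+F)$ for large $\lambda$. Therefore
\[
F\le\big(1/\sigma_i+o(1)\big)\ell,\qquad\|f(\delta)\|\le C\ell,\qquad\int_0^\delta f_j\,ds\le C\quad(j\ne i).
\]
Inserting this and \eqref{upN} into \eqref{ric}, we obtain
\[
-\phi(\delta)\le\big(b_i/\sigma_i+o(1)\big)\ell,\qquad f_k(\delta)\le\big(\beta_{ik}/\sigma_i+o(1)\big)\ell\quad(k\in I_0).
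\]
For $y\in G$ write $\Phi(\cdot)=\phi(\delta,\cdot)+\psi(\delta,\cdot)^\top y$. We have shown that, for large $\lambda$ and all $y\in G$,
\begin{equation}\label{Phi}
0\le-\Phi(-\lambda e_i)\le(\nu_i+C\eta)\,\ell,
\end{equation}
where $C$ depends neither on $\eta$ nor on $G$.

\emph{Step 3: tightness.} The function $\Phi$ is the cumulant function of the infinitely divisible law of $X_\delta$ given $X_0=y$. Let $\Pi$ be its L\'evy measure. The $i$th marginal lives on $\R_+$, so it has no Gaussian part, no negative jumps, and a nonnegative drift. The L\'evy--Khintchine formula and the Cauchy--Schwarz inequality thus give, for $v\in\R^d$,
\begin{align*}
|\Phi(\ii v-\lambda e_i)-\Phi(-\lambda e_i)-\Phi(\ii v)|&=\Big|\int(e^{\ii v^\top\xi}-1)(e^{-\lambda\xi_i}-1)\,\Pi(d\xi)\Big|\\
&\le\big(2\,|\Re\Phi(\ii v)|\,|\Phi(-\lambda e_i)|\big)^{1/2}.
\end{align*}
The right sides of \eqref{ric} are continuous on $\mathcal U$ and vanish at $0$, and $\psi(s,\ii v)\to0$ as $v\to0$, uniformly in $s\le t$. Hence $|\Phi(\ii v)-\ii v^\top y|\le\delta\,\omega(v)$, where $\omega$ does not depend on $\lambda$ or $y\in G$, and $\omega(v)\to0$ as $v\to0$. Since $\delta\ell=1$, \eqref{Phi} shows that the last display is at most $C\sqrt{\omega(v)}$.

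Now $v\mapsto\exp(\Phi(\ii v-\lambda e_i)-\Phi(-\lambda e_i))$ is the characteristic function of the law of $X_\delta$ tilted by $e^{-\lambda X_{i,\delta}}$. We have just seen that it tends to $1$ as $v\to0$, uniformly in large $\lambda$ and $y\in G$. So the tilted laws are tight, and there is $R$ such that
\[
\E\big[e^{-\lambda X_{i,\delta}};\,\|X_\delta\|\le R\mid X_0=y\big]\ge\tfrac12e^{\Phi(-\lambda e_i)}\ge\tfrac12\lambda^{-\nu_i-C\eta}.
\]
By stochastic continuity, $\liminf_{\delta\to0}\Prob[X_{t-\delta}\in G]\ge\Prob[X_t\in G]>0$. The Markov property at time $t-\delta$ completes the proof, once $\eta$ is so small that $\nu_i+C\eta<\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

\begin{proof}[Proof of part (1)]
Let $\tilde p_s(y,\cdot)$ be the transition law of the affine process in which $b$ is replaced by $b+2\sum_{i\in I_+}\sigma_ie_i$. This process has the same $\psi$ and a new function $\tilde\phi$. Its Feller ratios are at least $2$. By Theorem~\ref{thm:smooth}, $\tilde p_s(y,\cdot)$ is absolutely continuous for all $s>0$ and $y\in\D$.

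Start $X$ at $y$, fix $s,\epsilon>0$, and let
\[
\theta=s\wedge\inf\{r\mid X_{i,r}<\epsilon\text{ for some }i\in I_+\}.
\]
The continuous martingale part $X^c$ satisfies $d\langle X_i^c,X^c\rangle_r=2\sigma_iX_{i,r}\,e_i\,dr$. So the martingale $\sum_{i\in I_+}\int_0^{\cdot\wedge\theta}X_{i,r-}^{-1}\,dX^c_{i,r}$ has bounded quadratic variation, and its stochastic exponential defines an equivalent probability measure $\mathbb Q$. By Girsanov's theorem, under $\mathbb Q$ the process $X$ has the characteristics of the modified process up to time $\theta$. By It\^o's formula and \eqref{ric},
\[
\exp\big(\tilde\phi(s-r,\ii u)+\psi(s-r,\ii u)^\top X_r\big),
\]
stopped at $r=\theta$, is a bounded $\mathbb Q$-martingale for each $u\in\R^d$. Uniqueness of Fourier transforms gives $\tilde p_s(y,\cdot)=\E_{\mathbb Q}[\tilde p_{s-\theta}(X_\theta,\cdot)]$. Hence the event $\{X_s\in A,\ \theta=s\}$ has probability zero for every Lebesgue null set $A$.

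Return to $X_0=x$. By the Markov property at time $t-s$,
\[
\Prob\big[X_t\in A,\ X_{i,r}\ge\epsilon\text{ for all }i\in I_+\text{ and }r\in[t-s,t]\big]=0 .
\]
Almost surely $X$ is continuous at $t$. Letting $s,\epsilon\downarrow0$ proves the claim.
\end{proof}

\begin{proof}[Proof of part (2)]
Put $\pi_k(s)=\Prob[X_{k,s}=0]$. By part (1) it suffices to show that $\pi_k(t)=0$ for all $k\in I$. Take $z=-\lambda e_k$ and let $\lambda\to\infty$. By \eqref{fineq},
\begin{equation}\label{recip}
\big(1/(1+f_j)\big)'\le C,\qquad j\in I .
\end{equation}
Thus $1+f_k(s)\ge(Cs+1/(1+\lambda))^{-1}$, and $\int_0^\delta f_k\,ds\to\infty$ for every $\delta>0$. We draw three conclusions.

(a) If $b_k>0$, then $\phi(t)\le-b_k\int_0^tf_k\,ds\to-\infty$. So $\pi_k(t)=0$.

(b) If $j\to k$, then $\pi_k(s)\le\pi_j(s)$ for all $s>0$. Indeed, integrating \eqref{fineq} shows that $\max_{[0,\delta]}f_j\to\infty$. By \eqref{recip}, $\liminf_{\lambda\to\infty}f_j(\delta)\ge1/(C\delta)-1$. For any $\rho>0$ and all small $\delta$, the Markov property therefore gives $\pi_k(s)\le\E[e^{-\rho X_{j,s-\delta}}]$. Let $\delta\to0$ and then $\rho\to\infty$.

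(c) If $k\in I_0$, then $f_k'\ge\beta_{kk}f_k$, so $f_k(\delta)\to\infty$ for every $\delta>0$. By the Markov property, $\pi_k$ is nonincreasing. If $k$ is reachable from an index $j$ with $x_j>0$, then (b) gives $\pi_k(t)\le\pi_k(s)\le\pi_j(s)$ for $0<s<t$. The last term tends to $0$ as $s\to0$.

By (a) and (c), $\pi_k(t)=0$ for $k\in B_x$. By (b), this extends to all indices reachable from $B_x$.
\end{proof}

\begin{proof}[Proof of part (3)]
Only necessity remains. Up to its first jump, $X$ coincides with the affine diffusion obtained by setting all $\mu_j=0$. Given the path of that diffusion, the probability of no jump before time $t$ is positive. So we may assume that there are no jumps, and it suffices to find a hyperplane with positive mass.

If Assumption~\ref{a2} fails, there is $v\in\R^d\setminus\{0\}$ with $\alpha_je^{s\beta^\top}v=0$ for all $j$ and $s$. For real $r$ we then have $\psi(s,\ii rv)=\ii re^{s\beta^\top}v$, and $\phi(s,\ii rv)$ is imaginary. Hence $v^\top X_t$ is almost surely constant.

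Now let the set $B$ of indices not reachable from $B_x$ be nonempty. Then $b_B=0$, and $j\to k\in B$ implies $j\in B$. Suppose first that $B$ contains some $k\in I_0$. Let $B'\subset B$ be the set of indices from which $k$ is reachable. Since $k\notin B_x$, we have $x_{B'}=0$. The mean of $X_{B'}$ solves a homogeneous linear equation, so it vanishes, and $X_{k,t}=0$ almost surely.

Suppose finally that $B\subset I_+$, and take $z=-\lambda\sum_{j\in B}e_j$. Then $f$ stays in $\R^B$ and $\phi=0$. The sum $w=\sum_{j\in B}f_j$ satisfies $w'\le-cw^2+C$. By \eqref{comp}, $f(t)$ is bounded uniformly in $\lambda$. Letting $\lambda\to\infty$ gives $\Prob[X_{j,t}=0\text{ for all }j\in B]>0$.
\end{proof}

\end{document}
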